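\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{\it Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}

\title{The law of the iterated logarithm for trigonometric series with critical gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact gap conditions under which a trigonometric series obeys the
law of the iterated logarithm and the Erd\H{o}s--Feller--Kolmogorov--Petrowsky
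integral test. This completes the solution of a problem that Berkes solved for
the upper half of the law.
\end{abstract}

\section{Background and the main result}

Let $n_1<n_2<\cdots$ be positive integers, let $a_k$ and $\gamma_k$ be real
numbers, and put
\[
S_N(x)=\sum_{k=1}^N a_k\cos(n_kx+\gamma_k),\qquad A_N=\frac12\sum_{k=1}^N a_k^2 .
\]
When the frequencies grow quickly, the terms behave like independent random
variables, and one expects the law of the iterated logarithm (LIL)
\begin{equation}\label{eq:LIL}
\limsup_{N\to\infty}\frac{S_N}{\sqrt{2A_N\ln\ln A_N}}=1\quad\mbox{a.e.}
\end{equation}
A finer statement is the integral test. For a positive non-decreasing function
$\psi$ on $[1,\infty)$ let
\[
I(\psi)=\int_1^\infty\psi(t)e^{-\psi(t)^2/2}\,\frac{dt}{t}.
\]
We say that \emph{the integral test holds} if, for every such $\psi$, the event
\begin{equation}\label{eq:test}
S_N\ge\sqrt{A_N}\,\psi(A_N)\quad\mbox{for infinitely many }N
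\end{equation}
is null when $I(\psi)<\infty$ and has full measure when $I(\psi)=\infty$.

We recall what is known; see \cite{ABT} for a survey. After the work of Salem
and Zygmund \cite{SZ} and of Erd\H{o}s and G\'al \cite{EG}, Weiss obtained the
analogue of Kolmogorov's LIL for Hadamard gaps.

\begin{theorem}[Weiss \cite{Weiss}]\label{th:weiss}
If $n_{k+1}/n_k\ge q>1$, $A_N\to\infty$ and $a_N=o(\sqrt{A_N/\ln\ln A_N})$,
then \eqref{eq:LIL} holds.
\end{theorem}

Much smaller gaps suffice for the central limit theorem. Erd\H{o}s \cite{Erdos}
proved it for $\sum\cos n_kx$ under $n_{k+1}/n_k\ge1+c_k/\sqrt k$ with
$c_k\to\infty$, and he showed that no constant $c_k$ is sufficient. Takahashi
\cite{Tak72,Tak75} proved the LIL under $n_{k+1}/n_k\ge1+ck^{-\beta}$,
$\beta<1/2$, with conditions on the coefficients that lose powers of a
logarithm. See also Fukuyama \cite{Fuk} for almost sure invariance principles.
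Berkes \cite{Ber93,Ber95} found that the transition takes place in the scale
\begin{equation}\label{eq:berkes}
\frac{n_{k+1}}{n_k}\ge1+\frac{(\ln\ln k)^\alpha}{\sqrt k}.
\end{equation}
In \cite{Ber93} he showed that the classical fluctuation theorems, including
the integral test, survive for large $\alpha$ and break down for small
$\alpha$. In \cite{Ber95} he recorded the precise gap condition for the LIL as
an open problem and treated its upper half.

\begin{theorem}[Berkes \cite{Ber95}]\label{th:berkes}
Let $S_N=\sum_{k\le N}\cos n_kx$. If $\alpha>1/2$, then \eqref{eq:berkes}
implies the inequality $\le1$ in \eqref{eq:LIL}. For $\alpha<1/2$ it does not.
\end{theorem}

To our knowledge, the lower half for all $\alpha>1/2$, the behavior at
$\alpha=1/2$, and the exact condition for the integral test have remained
open. These are the subject of this paper.

For a lower bound one must control the moment generating function from both
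sides. The obstacle is that a block of terms with comparable frequencies has a
supremum much larger than its standard deviation, and its conditional variance
fluctuates. We take our lead from Miyabe and Takemura \cite{MT}, who proved the
lower half of the LIL in a game without predictable bounds. They added a
stronger hedge to the linear and quadratic ones, and used it to pay for the
third-order error in an exponential capital process. Such a process can then
be sold as well as bought. We construct a hedge that does the same work for
trigonometric sums. It pays for the fluctuation of the conditional variance.

The frequencies need not be integers, and the gaps need not be regular.

\begin{assumption}\label{as:main}\
\begin{enumerate}
\item The $n_k$ are real numbers with $1\le n_1<n_2<\cdots$ and $n_k\to\infty$.
\item $A_N\to\infty$.
\end{enumerate}
\end{assumption}

Let
\[
\delta_k=\min\left\{1,\ \frac{n_{k+1}}{n_k}-1\right\}.
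\]
Our main result says that $|a_k|/\delta_k$ plays exactly the role of the bound
on the $k$-th summand in the theorems of Kolmogorov and Feller \cite{Feller}
for independent variables.

\begin{theorem}\label{th:main}
There are absolute constants $\theta_0>0$ and $K_0$ such that the following
statements hold under Assumption \ref{as:main}.
\begin{enumerate}
\item If
\[
\theta:=\limsup_{N\to\infty}\frac{|a_N|}{\delta_N}\sqrt{\frac{\ln\ln A_N}{A_N}}\le\theta_0,
\]
then
\[
\left|\limsup_{N\to\infty}\frac{S_N}{\sqrt{2A_N\ln\ln A_N}}-1\right|\le K_0\theta\quad\mbox{a.e.}
\]
In particular, $a_N=o(\delta_N\sqrt{A_N/\ln\ln A_N})$ implies \eqref{eq:LIL}.
\item If $a_N=O(\delta_N\sqrt{A_N}/(\ln\ln A_N)^{3/2})$, then the integral test
holds.
\end{enumerate}
\end{theorem}

We derive this from a two-sided exponential inequality (Proposition
\ref{prop:mgf}), by way of an upper bound (Proposition \ref{prop:upper}) and a
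lower bound (Proposition \ref{prop:lower}). The $o$ cannot be replaced by $O$
in (i), and the $O$ in (ii) cannot be relaxed at all, even for pure cosine sums.

\begin{theorem}\label{th:optimal}
Let $S_N=\sum_{k\le N}\cos n_kx$.
\begin{enumerate}
\item For every $c>0$ there are integers $n_k$ such that
$n_{k+1}/n_k\ge1+c\sqrt{(\ln\ln k)/k}$ for all large $k$, and
\[
\limsup_{N\to\infty}\frac{-S_N}{\sqrt{N\ln\ln N}}<1<
\limsup_{N\to\infty}\frac{S_N}{\sqrt{N\ln\ln N}}\quad\mbox{a.e.}
\]
\item For every positive sequence $c_k\to0$ there are integers $n_k$ such that
$n_{k+1}/n_k\ge1+c_k(\ln\ln k)^{3/2}/\sqrt k$ for all large $k$, and a
positive non-decreasing $\psi$ with $I(\psi)<\infty$ for which \eqref{eq:test}
holds a.e.
\end{enumerate}
\end{theorem}

Together the two theorems answer the gap problem.

\begin{corollary}\label{cor:gap}
Let $(c_k)$ be a monotone sequence of positive numbers, and let
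$S_N=\sum_{k\le N}\cos n_kx$ with increasing positive integers $n_k$.
\begin{enumerate}
\item The condition $n_{k+1}/n_k\ge1+c_k\sqrt{(\ln\ln k)/k}$ for large $k$
implies the LIL if and only if $c_k\to\infty$.
\item The condition $n_{k+1}/n_k\ge1+c_k(\ln\ln k)^{3/2}/\sqrt k$ for large $k$
implies the integral test if and only if $\inf_kc_k>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
In the scale \eqref{eq:berkes}, the LIL is guaranteed exactly when
$\alpha>1/2$, and the integral test exactly when $\alpha\ge3/2$.
\end{remark}

Theorem \ref{th:main} contains Theorem \ref{th:weiss} and the positive part of
Theorem \ref{th:berkes}. Under Takahashi's gap condition it gives the LIL as
soon as $a_N=o(N^{-\beta}\sqrt{A_N/\ln\ln A_N})$, with no further logarithmic
factor. The examples in Theorem \ref{th:optimal} consist of blocks of
arithmetic progressions, a device that goes back to Erd\H{o}s and Berkes. What
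they add is the failure at the endpoints.

\section{Facts and proofs}

Sections \ref{sec:gaps}--\ref{sec:mgf} concern a single finite sum. Sections
\ref{sec:mart}--\ref{sec:lower} turn the resulting inequality into almost sure
statements, and the remaining sections prove the results of Section 1. None of
the theorems on trigonometric series quoted above is used.

The letter $C$ denotes an absolute constant that may change from line to line.
The constants $K_1,K_2,\dots$ and $\kappa_0,\kappa_1,\dots$ are positive,
absolute and fixed. We write
\[
\ell(t)=\ln\ln t,\qquad \phi(y)=ye^{-y^2/2}.
\]

\subsection{Consequences of the assumption on the gaps}\label{sec:gaps}

\begin{definition}
A finite sum $f(x)=\sum_{k=1}^Na_k\cos(n_kx+\gamma_k)$ with real frequencies
$1\le n_1<\dots<n_N$ is \emph{$\mu$-admissible} if
\[
|a_k|\le\mu\quad(k\le N),\qquad |a_k|n_k\le\mu(n_{k+1}-n_k)\quad(k<N).
\]
\end{definition}

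\begin{lemma}\label{lem:count}
Let $f$ be $\mu$-admissible. For $y>0$, $s>0$, $J\ge2$ and $l\le N$ we have
\begin{enumerate}
\item $\sum_{y\le n_k<2y}|a_k|\le2\mu$,
\item $\sum_{n_k<y}|a_k|n_k\le4\mu y$,
\item $\sum_k|a_k|n_ke^{-n_k^2s/4}\le C\mu s^{-1/2}$,
\item $\sum_k|a_k|e^{-n_k^2/(2J^2)}\le C\mu\ln J$,
\item $\sum_{k<l}|a_k|n_ke^{-(n_l-n_k)^2s/16}\le C\mu s^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The last term in (i) is at most $\mu$. Each of the others is at most
$\mu(n_{k+1}-n_k)/y$, and these bounds add up to at most $\mu$.

Parts (ii), (iii) and (iv) follow by applying (i) to dyadic blocks. Their
left-hand sides are at most
\[
2\mu y\sum_{j\ge0}2^{-j},\qquad
4\mu s^{-1/2}\sum_{j\in\mathbb Z}2^je^{-4^j/4},\qquad
2\mu\sum_{j\ge0}e^{-4^j/(2J^2)},
\]
respectively. In (v), the $k$-th term is at most
$\mu\int_{n_l-n_{k+1}}^{n_l-n_k}e^{-y^2s/16}dy$, and the intervals of
integration do not overlap.
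\end{proof}

\subsection{A hedge for the conditional variance}\label{sec:hedge}

Let $f$ be $\mu$-admissible. Let $P_s$ be convolution with the centered normal
density $\rho_s$ of variance $s$, so that $P_s$ multiplies a cosine of
frequency $\omega$ by $e^{-\omega^2s/2}$. Put
$\cD=\partial_s-\frac12\partial_x^2$ and
\[
u(s,x)=P_sf(x),\qquad
G(s,\sigma,x)=P_{s-\sigma}\big[u_x(\sigma,\cdot)^2\big](x)\quad(0\le\sigma\le s).
\]
Then $G\ge0$, $\cD u=0$, $\cD G=0$ and $G(s,s,x)=u_x(s,x)^2$. The next lemma
says that the energy produced at a fine scale $\sigma$ looks almost constant
from a coarse scale $s$.

\begin{lemma}\label{lem:G}
For $0<\sigma\le s$ and all $x$,
\begin{gather}
\Big|G-\frac12\sum_ka_k^2n_k^2e^{-n_k^2\sigma}\Big|\le C\mu^2\sigma^{-1/2}s^{-1/2},\label{eq:G0}\\
G_x^2\le C\mu^2\sigma^{-1/2}s^{-3/2}\,G.\label{eq:G1}
\end{gather}
\end{lemma}

\begin{proof}
Square $u_x(\sigma,x)=-\sum_ka_kn_ke^{-n_k^2\sigma/2}\sin(n_kx+\gamma_k)$ and
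apply $P_{s-\sigma}$. We obtain the constant subtracted in \eqref{eq:G0},
together with cosines of frequencies $\omega=n_l\pm n_k$ for $k<l$, and
$\omega=2n_l$ for $k=l$. The amplitude of such a cosine is at most
\[
|a_ka_l|n_kn_l\,e^{-(n_k^2+n_l^2)\sigma/2}e^{-\omega^2(s-\sigma)/2}
\le|a_ka_l|n_kn_l\,e^{-n_l^2\sigma/4}e^{-\omega^2s/8},
\]
because $\omega^2\le2(n_k^2+n_l^2)$. For $m\in\{0,2\}$ we have
$\omega^me^{-\omega^2s/8}\le Cs^{-m/2}e^{-\omega^2s/16}$.

Fix $l$. Use Lemma \ref{lem:count}(v) for $k<l$, where $\omega\ge n_l-n_k$, and
Lemma \ref{lem:count}(iii) for $k=l$. This shows that the amplitudes,
multiplied by $\omega^m$, add up to at most
\[
C\mu s^{-(m+1)/2}\,|a_l|n_le^{-n_l^2\sigma/4}.
\]
By Lemma \ref{lem:count}(iii), the sum over $l$ is at most
$C\mu^2\sigma^{-1/2}s^{-(m+1)/2}$. The case $m=0$ is \eqref{eq:G0}. The case
$m=2$ gives
\[
M:=\sup_x|G_{xx}|\le C\mu^2\sigma^{-1/2}s^{-3/2}.
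\]
Finally we use Glaeser's inequality \cite{Glaeser}. Since $G\ge0$, Taylor's
formula gives $G+G_xy+My^2/2\ge0$ for every real $y$, and hence $G_x^2\le2MG$.
\end{proof}

For $s>0$ define
\begin{gather*}
U(s,x)=\int_0^sG\,d\sigma,\qquad
H(s,x)=\int_0^s\Big(2-\Big(\frac\sigma s\Big)^{1/4}\Big)G\,d\sigma,\\
W(s,x)=\frac1s\int_0^s\Big(\frac\sigma s\Big)^{1/4}G\,d\sigma .
\end{gather*}
Think of a Brownian motion that is now at $x$ and will be stopped after time
$s$. Then $u$ is the price of the final payoff $f$, and $U$ is the price of the
remaining quadratic variation. The function $H$ is our stronger hedge. It is
comparable to $U$, but its weight depends on $s$. This produces an extra drift
$W/4$, which controls the gradients of both $U$ and $H$.

The substitution $\sigma=s\sigma'$ shows that $U$ and $H$ extend smoothly to
$s=0$, where they vanish. On each strip $[0,s_0]\times\mathbb R$ they are
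bounded, and so is each of their derivatives.

\begin{lemma}\label{lem:hedge}
For $s>0$ we have $0\le U\le H\le2U$ and
\[
\cD U=u_x^2,\qquad \cD H=u_x^2+\tfrac14W,\qquad |U_x|+|H_x|\le K_1\mu\sqrt W .
\]
\end{lemma}

\begin{proof}
The first claim is clear. The two identities follow by differentiating under
the integral sign, since $\cD G=0$ and both weights equal $1$ at $\sigma=s$. By
\eqref{eq:G1} and the Cauchy--Schwarz inequality,
\[
\Big(\int_0^s|G_x|\,d\sigma\Big)^2
\le C\mu^2\int_0^s\sigma^{-3/4}s^{-5/4}d\sigma
\int_0^s\Big(\frac\sigma s\Big)^{1/4}G\,d\sigma=4C\mu^2W .
\]
Since $|U_x|+|H_x|\le3\int_0^s|G_x|\,d\sigma$, the last claim follows.
\end{proof}

\subsection{A two-sided exponential inequality}\label{sec:mgf}

Adding the hedge to the exponent gives a supersolution of the heat equation,
and subtracting it gives a subsolution. The term with $H$ below is the
counterpart of the term $h(x_i)/h(\kappa^{-1})$ in the capital process of
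\cite{MT}.

\begin{lemma}\label{lem:compare}
There are $K_2$ and $\kappa_0\le1$ with the following property. If
$|\lambda|\mu\le\kappa_0$ and
\[
v^\pm=\lambda u+\frac{\lambda^2}{2}U\pm K_2|\lambda|^3\mu H,
\]
then $e^{v^-(s,x)}\le P_se^{\lambda f}(x)\le e^{v^+(s,x)}$ for all $s>0$ and $x$.
\end{lemma}

\begin{proof}
Take $K_2=1+2(K_1+K_1^2)$ and $\kappa_0=1/K_2$. Write
$v^\pm_x=\lambda u_x+R^\pm$. By Lemma \ref{lem:hedge},
$|R^\pm|\le K_1\lambda^2\mu\sqrt W$ and
\begin{align*}
e^{-v^\pm}\cD e^{v^\pm}&=\cD v^\pm-\tfrac12(v_x^\pm)^2\\
&=\pm K_2|\lambda|^3\mu\big(u_x^2+\tfrac14W\big)-\lambda u_xR^\pm-\tfrac12(R^\pm)^2 .
\end{align*}
Since $|\lambda|\mu\le1$,
\[
|\lambda u_xR^\pm|+\tfrac12(R^\pm)^2\le\tfrac12(K_1+K_1^2)|\lambda|^3\mu\,(u_x^2+W).
\]
Hence $\cD e^{v^+}\ge0\ge\cD e^{v^-}$. Now
\[
\frac{d}{d\sigma}P_{s-\sigma}\big[e^{v^\pm(\sigma,\cdot)}\big]
=P_{s-\sigma}\big[(\cD e^{v^\pm})(\sigma,\cdot)\big].
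\]
Integrate over $0<\sigma<s$ and use $v^\pm(0,\cdot)=\lambda f$.
\end{proof}

\begin{proposition}\label{prop:mgf}
Let $f$ be $\mu$-admissible and $A=\frac12\sum_ka_k^2$. If
$|\lambda|\mu\le\kappa_0$, then
\[
\left|\ln\int_0^1e^{\lambda f(x)}dx-\frac{\lambda^2A}{2}\right|\le C\big(1+|\lambda|^3\mu A\big).
\]
\end{proposition}

For Hadamard gaps and equal coefficients, an estimate with a cubic error was
obtained by Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite{AFHM}. What we
need is the linear dependence on $\mu$, uniformly in the gaps.

\begin{proof}
Put $B=|\lambda|^3\mu A$ and $F=e^{\lambda f-\lambda^2A/2}$. Let $J\ge2$ and
$s=J^{-2}$. Integrating \eqref{eq:G0} gives
\[
\Big|U-\frac12\sum_ka_k^2(1-e^{-n_k^2s})\Big|\le C\mu^2 .
\]
Hence $H\le2A+C\mu^2$. By Lemma \ref{lem:count}(iv), we also have
$|U-A|\le C\mu^2\ln J$ and $|u|\le C\mu\ln J$. Lemma \ref{lem:compare} now gives
\begin{equation}\label{eq:PF}
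e^{-\Lambda}\le P_sF(x)\le e^{\Lambda}\quad\mbox{for all }x,\qquad
\Lambda=K_3(\ln J+B).
\end{equation}
We have $\int_0^1F\le3P_{1/4}F(1/2)$, so the choice $J=2$ proves the upper
bound.

For the lower bound, note that
\[
\rho_s(y)\le J\,\mathbf 1\{|y|\le1/2\}+\sqrt2\,e^{-J^2/16}\rho_{2s}(y).
\]
Also $P_{2s}F=P_sP_sF\le e^\Lambda$. Therefore
\[
e^{-\Lambda}\le P_sF(1/2)\le J\int_0^1F+\sqrt2\,e^{-J^2/16+\Lambda}.
\]
Choose $J^2=C(1+B)$ with $C$ so large that the last term is at most
$e^{-\Lambda}/2$. Then $\int_0^1F\ge e^{-\Lambda}/(2J)$, and
$\Lambda+\ln(2J)\le C(1+B)$.
\end{proof}

\subsection{Approximation by martingales}\label{sec:mart}

The upper and lower bounds will be applied both to the given series and to the
examples, so we state them in a general setting.

\begin{assumption}\label{as:process}\
\begin{enumerate}
\item $Z_0=0,Z_1,Z_2,\dots$ are bounded random variables adapted to a
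filtration $(\cF_j)$, and $\cF_0$ is trivial.
\item $0=t_0\le t_1\le\cdots$ are numbers tending to infinity.
\item For all large $j$, with $\ell_j=\ell(t_j)$,
\[
(Z_j-Z_{j-1})^2\le t_j/\ell_j,\qquad t_j-t_{j-1}\le t_j/\ell_j .
\]
\end{enumerate}
\end{assumption}

In particular $t_j/t_{j-1}\to1$. For $\lambda>0$ and $b\le j\le h$ put
\[
\cL_j(\lambda;b,h)=\frac{\E[e^{\lambda Z_h}\mid\cF_j]}{\E[e^{\lambda Z_h}\mid\cF_b]} .
\]
This is a positive martingale in $j$ that starts from $1$. We regard it as an
account that is opened at time $b$ and closed at time $h$. Define its
\emph{defect} $\Delta_j=\Delta_j(\lambda;b,h)$ by
\begin{equation}\label{eq:defect}
\cL_j=\exp\Big(\lambda(Z_j-Z_b)-\frac{\lambda^2}{2}(t_j-t_b)+\Delta_j\Big).
\end{equation}
We say that $(\lambda,h)$ is \emph{in range} if $\lambda^2t_h\le40\ell_h$.

For the series of Theorem \ref{th:main} we use the dyadic approximation that is
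customary in this subject (cf.\ \cite{PS}). A translation of $x$ changes only
the phases, so it is enough to work on $[0,1)$ with Lebesgue measure. Let
$\cF_j$ be generated by the first $j$ binary digits of $x$, and put
\[
T_j=\sum_{n_k<2^j}a_k\cos(n_kx+\gamma_k),\qquad
t_j=\frac12\sum_{n_k<2^j}a_k^2,\qquad
\mu_j=\max_{n_k<2^j}\frac{|a_k|}{\delta_k},
\]
where an empty maximum is $0$. Let $Z_j(x)=T_j(2^{-j}\lfloor2^jx\rfloor)$.

\begin{lemma}\label{lem:dyadic}
With this notation we have the following.
\begin{enumerate}
\item $|T_j-Z_j|\le4\mu_j$, $|Z_j-Z_{j-1}|\le10\mu_j$ and
$t_j-t_{j-1}\le2\mu_j^2$.
\item If $2^j\le n_N<2^{j+1}$, then $|S_N-Z_j|\le6\mu_{j+1}$ and
$t_j\le A_N\le t_{j+1}$.
\item If $\lambda\mu_h\le\kappa_0$, then
$|\Delta_j(\lambda;b,h)|\le C(1+\lambda^3\mu_ht_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum $T_j$ is $\mu_j$-admissible, so $|T_j'|\le4\mu_j2^j$ by Lemma
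\ref{lem:count}(ii). Together with Lemma \ref{lem:count}(i), this gives (i) and
(ii).

On an atom of $\cF_j$ write $x=x_0+2^{-j}y$ with $0\le y<1$. As a function of
$y$, the sum $T_h-T_j$ has frequencies $2^{-j}n_k\ge1$ and is
$\mu_h$-admissible. It differs from $Z_h-Z_j$ by at most $8\mu_h$. Proposition
\ref{prop:mgf} therefore gives
\[
\Big|\ln\E[e^{\lambda(Z_h-Z_j)}\mid\cF_j]-\frac{\lambda^2}{2}(t_h-t_j)\Big|
\le C(1+\lambda^3\mu_ht_h).
\]
The defect is the difference of the expressions inside the absolute value for
the indices $j$ and $b$.
\end{proof}

\subsection{Upper bound (validity)}

For the upper bound we buy about $\psi$ accounts for each block of time. This
is a discrete form of the method of mixtures \cite{RS}.

\begin{proposition}\label{prop:upper}
Suppose that Assumption \ref{as:process} holds. Let $\psi_r>0$ and
$D_r\in\mathbb R$. Suppose that for all large $r$ we have
$\ln r\le\psi_r^2\le4\ln r$ and
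\[
\Delta_j(\lambda;0,h)\ge-D_r
\]
whenever $j\le h$, $e^r\le t_j\le t_h<e^{r+1}$, $(\lambda,h)$ is in range and
$\lambda^2t_j\ge\ln r$. If $\sum_r\phi(\psi_r)e^{D_r}<\infty$, then almost
surely, for all large $r$,
\[
Z_j<\psi_r\sqrt{t_j}\quad\mbox{whenever }e^r\le t_j<e^{r+1}.
\]
\end{proposition}

\begin{proof}
Let $r$ be large and let $h$ be the last index with $t_h<e^{r+1}$. Put
$\lambda_m=me^{-r/2}$ for integers $1\le m\le\psi_r+1$. Every $(\lambda_m,h)$
is in range.

Suppose that $e^r\le t_j<e^{r+1}$ and $Z_j\ge\psi_r\sqrt{t_j}$. For some $m$
the number $y=\lambda_m\sqrt{t_j}$ lies in $[\psi_r,\psi_r+\sqrt e)$. By
\eqref{eq:defect},
\[
\ln\cL_j(\lambda_m;0,h)\ge\psi_ry-\frac{y^2}{2}-D_r\ge\frac{\psi_r^2}{2}-\frac e2-D_r .
\]
Apply the maximal inequality for non-negative martingales to each account. The
probability that such a $j$ exists is then at most $C\phi(\psi_r)e^{D_r}$, and
the Borel--Cantelli lemma completes the proof.
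\end{proof}

\subsection{Lower bound (sharpness)}\label{sec:lower}

For the lower bound we sell accounts, as in \cite[Chapter 5]{SV} and \cite{MT}.
The use of long cycles, with many accounts that are closed one after another,
comes from Sasai, Miyabe and Takemura \cite{SMT}. Put
\[
z_i=i^i,\qquad j_i=\min\{j\mid t_j\ge z_i\}.
\]
The $i$-th cycle consists of the indices $j_i\le j<j_{i+1}$. For large $i$ we
have $\ln i\le\ell_j\le2\ln i$ throughout this cycle, and $t_{j_i}\sim z_i$.

\begin{proposition}\label{prop:lower}
Suppose that Assumption \ref{as:process} holds and that
\begin{equation}\label{eq:boundedLIL}
\limsup_{j\to\infty}|Z_j|/\sqrt{t_j\ell_j}<\infty\quad\mbox{a.s.}
\end{equation}
Let $\psi_i>0$ and $D_i\in\mathbb R$. Suppose that for all large $i$ we have
$\ln i\le\psi_i^2\le4\ln i$, $D_i\le\psi_i^2/4$ and
\begin{equation}\label{eq:lowerhyp}
\Delta_j(\lambda;j_i,h)\le D_i+\tfrac14\big(\lambda\sqrt{t_j}-\psi_i\big)^2
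\end{equation}
whenever $j_i\le j\le h<j_{i+1}$, $(\lambda,h)$ is in range and
$\lambda^2z_i\le i^{-1/2}$. If
\[
\sum_i(\ln i)\,\phi(\psi_i)e^{-D_i}=\infty,
\]
then almost surely infinitely many of the events
\[
E_i=\{Z_j\ge\psi_i\sqrt{t_j}\mbox{ for some }j_i\le j<j_{i+1}\}
\]
occur.
\end{proposition}

The square in \eqref{eq:lowerhyp} is needed only for the examples, where $D_i$
is negative.

\subsubsection{Construction of the accounts}

Fix a large $i$, and write $\psi=\psi_i$ and $D=D_i$. Let
$M=\lfloor\psi(\ln i)/12\rfloor$. For $1\le m\le M$ put
\[
\lambda_m=z_i^{-1/2}i^{-1/4}e^{-m/\psi},\qquad
h_m=\min\{j\mid\lambda_m^2t_j\ge9\psi^2\}.
\]
Then $i^{-2/3}\le\lambda_m^2z_i\le i^{-1/2}$. Since $t_j/t_{j-1}\to1$, we have
$\lambda_m^2t_{h_m}\le40\ln i$. Since $z_{i+1}\ge iz_i$, it follows that
$j_i<h_m<j_{i+1}$, and $(\lambda_m,h_m)$ is in range. Assumption
\ref{as:process}(iii) gives
\begin{equation}\label{eq:step}
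\lambda_m|Z_j-Z_{j-1}|\le\sqrt{40}<7\qquad(j_i<j\le h_m).
\end{equation}
Define
\begin{gather*}
\tau=\min\{j\ge j_i\mid Z_j\ge\psi\sqrt{t_j}\},\qquad \tau_m=\min\{\tau,h_m\},\\
\cL^m=\cL_{\tau_m}(\lambda_m;j_i,h_m),\qquad
B_i=\{|Z_{j_i}|\le i^{1/4}\sqrt{z_i}\}.
\end{gather*}

\begin{lemma}\label{lem:sell}
For large $i$, on the event $B_i\cap\{\tau>j_i\}$,
\[
\sum_{m=1}^M\cL^m\le\frac M2+Ce^{\psi^2/2+D}\,\mathbf 1_{E_i}.
\]
\end{lemma}

\begin{proof}
Put $y_m=\lambda_m\sqrt{t_{\tau_m}}$. The boundary has not been reached at time
$\tau_m-1$, so \eqref{eq:step} gives $\lambda_mZ_{\tau_m}\le\psi y_m+7$. We also
have $\lambda_m|Z_{j_i}|\le1$ and $\lambda_m^2t_{j_i}/2\le1$. By
\eqref{eq:defect} and \eqref{eq:lowerhyp},
\begin{equation}\label{eq:account}
\ln\cL^m\le\frac{\psi^2}{2}+D+9-\frac14(y_m-\psi)^2 .
\end{equation}

If $\tau_m=h_m$, then $y_m\ge3\psi$, and hence
$\cL^m\le e^{9-\psi^2/4}\le1/2$. These accounts contribute at most $M/2$.

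If there is any other account, then $E_i$ occurs, and
$y_m=\lambda_m\sqrt{t_\tau}$ for all such accounts. Those $y_m$ that are at
least $\psi/2$ are at least $\frac\psi2(e^{1/\psi}-1)\ge\frac12$ apart. Thus
the sum of $e^{-(y_m-\psi)^2/4}$ over these accounts is at most
\[
C+Me^{-\psi^2/16}\le C+(\ln i)^{3/2}i^{-1/16},
\]
which is bounded. The lemma follows from \eqref{eq:account}.
\end{proof}

\subsubsection{Summing over the cycles}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
By optional stopping, $\E[\cL^m\mid\cF_{j_i}]=1$. The event in Lemma
\ref{lem:sell} belongs to $\cF_{j_i}$, and on it we obtain
\[
\frac M2\le Ce^{\psi^2/2+D}\,\Prob(E_i\mid\cF_{j_i}).
\]
On $\{\tau=j_i\}$ the conditional probability is $1$. Hence, on $B_i$,
\[
\Prob(E_i\mid\cF_{j_i})\ge\min\big\{1,\ C^{-1}(\ln i)\phi(\psi_i)e^{-D_i}\big\}.
\]
By \eqref{eq:boundedLIL}, almost surely $B_i$ occurs for all large $i$. Thus
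$\sum_i\Prob(E_i\mid\cF_{j_i})=\infty$ almost surely. Since
$E_i\in\cF_{j_{i+1}}$, L\'evy's conditional Borel--Cantelli lemma
\cite[Theorem 12.15]{Williams} shows that infinitely many $E_i$ occur.
\end{proof}

\subsection{Proof of the main theorem}

We use the process of Lemma \ref{lem:dyadic}.

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
Let $\theta<\theta'\le2\theta_0$. The function $t/\ell(t)$ is eventually
increasing and tends to infinity. Hence $\mu_j\le\theta'\sqrt{t_j/\ell_j}$ for
large $j$. If $\theta_0$ is small, Lemma \ref{lem:dyadic}(i) gives Assumption
\ref{as:process}. Moreover, $\lambda\mu_h\le7\theta'\le\kappa_0$ when $h$ is
large and $(\lambda,h)$ is in range. For such pairs Lemma \ref{lem:dyadic}(iii)
gives
\[
|\Delta_j(\lambda;b,h)|\le C(1+\theta'\ell_h)\le\tfrac12K_4\theta'\ell_h .
\]
Put $\epsilon=K_4\theta'$. We take $\theta_0$ so small that $\epsilon\le1/4$.

Apply Proposition \ref{prop:upper} with $D_r=\epsilon\ln r$ and
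$\psi_r^2=2(1+2\epsilon)\ln r$. The series converges. The same argument applies
to $-S_N$, and this gives \eqref{eq:boundedLIL}. Next apply Proposition
\ref{prop:lower} with $D_i=\epsilon\ln i$ and $\psi_i^2=2(1-\epsilon)\ln i$.
The series diverges. We obtain
\[
\sqrt{1-\epsilon}\le\limsup_{j\to\infty}\frac{Z_j}{\sqrt{2t_j\ell_j}}\le\sqrt{1+2\epsilon}
\quad\mbox{a.e.}
\]
By Lemma \ref{lem:dyadic}(i) and (ii), this limit superior equals the one in
the theorem. Let $\theta'$ decrease to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Here $\theta=0$, so \eqref{eq:LIL} holds for both $S_N$ and $-S_N$. We first
make the usual reduction to
\begin{equation}\label{eq:psirange}
\tfrac32\ell(t)\le\psi(t)^2\le3\ell(t)\quad\mbox{for large }t.
\end{equation}
For large $t$ let
$\tilde\psi=\min\{\max\{\psi,\sqrt{3\ell/2}\},\sqrt{3\ell}\}$, and extend it as
a constant to small $t$. Recall that $\phi$ decreases on $[1,\infty)$. If a
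positive non-decreasing function $\chi$ has $I(\chi)<\infty$, then it is
unbounded, and monotonicity gives $\phi(\chi(t))\ln t\to0$. Consequently
\begin{equation}\label{eq:chi}
I(\chi)<\infty\ \Longrightarrow\ \chi(t)^2>\tfrac32\ell(t)\quad\mbox{for large }t .
\end{equation}

If $I(\psi)<\infty$, then eventually
$\tilde\psi=\min\{\psi,\sqrt{3\ell}\}\le\psi$, and so $I(\tilde\psi)<\infty$.
It is then enough to treat $\tilde\psi$. If $I(\psi)=\infty$, then
$I(\tilde\psi)=\infty$, since otherwise \eqref{eq:chi} for $\tilde\psi$ would
give $1\le\tilde\psi\le\psi$ eventually. By \eqref{eq:LIL}, for almost every
$x$ and large $N$ the inequality $S_N\ge\sqrt{A_N}\tilde\psi(A_N)$ forces
$\tilde\psi(A_N)<\sqrt{3\ell(A_N)}$, and hence $\tilde\psi(A_N)\ge\psi(A_N)$.
Again it is enough to treat $\tilde\psi$. We therefore assume
\eqref{eq:psirange}.

The hypothesis gives $\mu_j=O(\sqrt{t_j}\,\ell_j^{-3/2})$. By Lemma
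\ref{lem:dyadic}(iii), there is a constant $D$ such that
$|\Delta_j(\lambda;b,h)|\le D$ whenever $h$ is large and $(\lambda,h)$ is in
range. We will also use the fact that changing $y$ by $O(1/y)$ changes
$\phi(y)$ by a bounded factor as $y\to\infty$.

Suppose that $I(\psi)<\infty$. Then $\sum_r\phi(\psi(e^r))<\infty$. Apply
Proposition \ref{prop:upper} with $D_r=D$ and
$\psi_r=\psi(e^r)-1/\sqrt{\ln r}$. Let $2^j\le n_N<2^{j+1}$ and
$e^r\le t_j<e^{r+1}$. Since $\mu_{j+1}=o(\sqrt{t_j/\ln r})$, for almost every
$x$ and large $N$ we have
\[
S_N<\psi_r\sqrt{t_j}+6\mu_{j+1}\le\psi(e^r)\sqrt{t_j}\le\psi(A_N)\sqrt{A_N}.
\]

Suppose that $I(\psi)=\infty$. Since $\ln(z_{i+2}/z_{i+1})\sim\ln i$, we have
\[
\sum_i(\ln i)\,\phi(\psi(z_{i+1}))=\infty .
\]
Apply Proposition \ref{prop:lower} with $D_i=D$ and
$\psi_i=\psi(z_{i+1})+1/\sqrt{\ln i}$. For almost every $x$, infinitely many
cycles contain an index $j$ with
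\[
T_j\ge\psi_i\sqrt{t_j}-4\mu_j\ge\psi(z_{i+1})\sqrt{t_j}\ge\psi(t_j)\sqrt{t_j}.
\]
Now $(T_j,t_j)=(S_N,A_N)$ for $N=\#\{k\mid n_k<2^j\}$, so \eqref{eq:test}
follows.
\end{proof}

\subsection{Examples with critical gaps}

In this section we prove Theorem \ref{th:optimal}. Let $0<\vartheta\le1/10$ be
small. In part (i) we also require $\vartheta\le1/c$. For large $t$ put
\[
d(t)=\begin{cases}\vartheta\ell(t)&\mbox{in part (i)},\\[2pt]
\min\{\inf_{k\ge t}1/c_k,\ \sqrt{\ell(t)}\}&\mbox{in part (ii)},\end{cases}
\qquad w(t)=\frac{d(t)\sqrt t}{\ell(t)^{3/2}} .
\]
In both cases $d(t)\to\infty$. Fix $t_*>0$ such that, on $[t_*,\infty)$, the
functions $d$ and $w$ are non-decreasing, $w\ge2$ and $d\le\vartheta\ell$.

Define $N_0=0$ and $N_j=N_{j-1}+p_j$, where $p_j=2$ if $N_{j-1}<t_*$, and
$p_j=\lfloor w(N_{j-1})\rfloor$ otherwise. Put $Q_j=4^jp_j^2$, $q_1=1$ and
$q_{j+1}=Q_jq_j$. Let $(n_k)$ consist of the successive blocks
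\[
q_j,\ 2q_j,\ \dots,\ p_jq_j\qquad(j=1,2,\dots).
\]
If $n_k$ lies in the $j$-th block and $j$ is large, then
$\delta_k\ge1/p_j\ge1/w(k)$. This is the required gap condition in both parts.
The parameter $\theta$ of Theorem \ref{th:main} is at most $\sqrt2\,\vartheta$,
and we take $\vartheta$ so small that $\sqrt2\,\vartheta\le\theta_0$.

Let $x=2\pi\xi$ with $\xi$ uniform on $[0,1)$. The digits
$\eta_j=\lfloor Q_j\{q_j\xi\}\rfloor$ are independent, and $\eta_j$ is uniform
on $\{0,\dots,Q_j-1\}$. Let $\cF_j$ be generated by $\eta_1,\dots,\eta_j$, and
now put
\[
Y_j=\sum_{m=1}^{p_j}\cos\frac{2\pi m\eta_j}{Q_j},\qquad
Z_j=Y_1+\dots+Y_j,\qquad t_j=\frac{N_j}{2}.
\]
The sum over the $j$-th block differs from $Y_j$ by at most $2\pi4^{-j}$. Hence
\begin{equation}\label{eq:exapprox}
|S_{N_j}-Z_j|\le3,\qquad |S_N-Z_j|\le p_j+3\quad(N_{j-1}<N\le N_j).
\end{equation}
For large $j$ we have $|Y_j|\le p_j\le\vartheta\sqrt{2t_j/\ell_j}$, so
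Assumption \ref{as:process} holds. Theorem \ref{th:main}(i), applied to $S_N$
and $-S_N$, gives \eqref{eq:boundedLIL}.

\begin{lemma}\label{lem:skew}
Let $\vartheta$ be small enough, let $h$ be large, and let $(\lambda,h)$ be in
range. Write $\Delta_j^+$ and $\Delta_j^-$ for the defects
$\Delta_j(\lambda;b,h)$ of the processes $Z$ and $-Z$. Then
$\Delta_j^+\le0\le\Delta_j^-$. If in addition $j$ is large, $t_j>2t_b$ and
$\lambda^2t_j\ge\ell_j/8$, then
\[
\Delta_j^+\le-\kappa_1d(t_j),\qquad\Delta_j^-\ge\kappa_1d(t_j),
\qquad\mbox{where }\kappa_1=1/3000 .
\]
\end{lemma}

\begin{proof}
Since $Q_\nu>3p_\nu$, the first three moments of $Y_\nu$ are found by counting
the solutions of $\pm m_1\pm m_2=0$ and $\pm m_1\pm m_2\pm m_3=0$. This gives
\[
\E Y_\nu=0,\qquad\E Y_\nu^2=\frac{p_\nu}{2},\qquad
\E Y_\nu^3=\frac38p_\nu(p_\nu-1).
\]
Also $\E Y_\nu^4\le p_\nu^3/2$. For $\nu\le h$ we have
$\lambda p_\nu\le9\vartheta<1$, and Taylor's formula gives
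\[
\Big|\ln\E e^{\pm\lambda Y_\nu}-\frac{\lambda^2p_\nu}{4}
\mp\frac{\lambda^3p_\nu(p_\nu-1)}{16}\Big|
\le C\lambda^4p_\nu^3\le9C\vartheta\lambda^3p_\nu^2 .
\]
By independence,
\[
\Delta_j^\pm=-\sum_{b<\nu\le j}
\Big(\ln\E e^{\pm\lambda Y_\nu}-\frac{\lambda^2p_\nu}{4}\Big).
\]
Since $p_\nu\ge2$, for small $\vartheta$ we obtain
\[
\mp\Delta_j^\pm\ge\frac{\lambda^3}{40}\sum_{b<\nu\le j}p_\nu^2\ge0 .
\]

For the second claim keep only the indices $\nu\le j$ with
$N_{\nu-1}\ge N_j/2$. They exceed $b$ and satisfy $p_\nu\ge w(t_j)/2$. For
large $j$ the sum of these $p_\nu$ is at least $N_j/3$. Therefore
\[
\mp\Delta_j^\pm\ge\frac{\lambda^3w(t_j)t_j}{120}
=\frac{d(t_j)}{120}\Big(\frac{\lambda^2t_j}{\ell_j}\Big)^{3/2}\ge\kappa_1d(t_j).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
We first check that $Z$ satisfies \eqref{eq:lowerhyp} with
$D_i=-\kappa_1d(z_i)$, for any choice of $\psi_i$ with
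$\ln i\le\psi_i^2\le4\ln i$. If $\lambda\sqrt{t_j}<\psi_i/2$, then the
right-hand side of \eqref{eq:lowerhyp} is at least
$(\ln i)/16-2\kappa_1\ln i\ge0$, while $\Delta_j^+\le0$. Otherwise
$\lambda^2t_j\ge(\ln i)/4\ge\ell_j/8$. Since $\lambda^2z_i\le i^{-1/2}$, we
then also have $t_j>2t_{j_i}$, and Lemma \ref{lem:skew} gives
$\Delta_j^+\le D_i$.

\medskip\noindent(i)
Put $\epsilon=\kappa_1\vartheta$, so that $D_i\le-\epsilon\ln i$. Proposition
\ref{prop:lower} applies with $\psi_i^2=2(1+\epsilon)\ln i$. By Lemma
\ref{lem:skew}, Proposition \ref{prop:upper} applies to $-Z$ with
$D_r=-\epsilon\ln r$ and $\psi_r^2=(2-\epsilon)\ln r$. In view of
\eqref{eq:exapprox}, almost everywhere
\[
\limsup_{N\to\infty}\frac{S_N}{\sqrt{N\ln\ln N}}\ge\sqrt{1+\epsilon},\qquad
\limsup_{N\to\infty}\frac{-S_N}{\sqrt{N\ln\ln N}}\le\sqrt{1-\epsilon/2}.
\]

\medskip\noindent(ii)
Choose integers $4\le i_1<i_2<\cdots$ such that $\kappa_1d(z_i)\ge m$ for all
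$i\ge i_m/2$, and put $u_m=i_m\ln i_m$. For large $t$ define $\psi(t)\ge1$ by
\[
\phi(\psi(t))=(\ln t)^{-5/4}+\sum_{m\ge1}\frac{2^{-m}}{u_m}\,\mathbf 1\{\ln t\le u_m\},
\]
and extend $\psi$ as a constant to small $t$. The right-hand side is
non-increasing and lies between $(\ln t)^{-5/4}$ and $2/\ln t$. Hence $\psi$ is
non-decreasing and satisfies \eqref{eq:psirange}. Integrating term by term
gives $I(\psi)<\infty$.

On the other hand, for large $m$,
\[
\sum_{i_m/2\le i<i_m}(\ln i)\,\phi(\psi(z_{i+1}))e^{-D_i}
\ge\frac{i_m}{4}\cdot\frac{\ln i_m}{2}\cdot\frac{2^{-m}}{u_m}\,e^m
=\frac18\Big(\frac e2\Big)^m .
\]
Thus Proposition \ref{prop:lower} applies with
$\psi_i=\psi(z_{i+1})+1/\sqrt{\ln i}$. By \eqref{eq:exapprox}, for almost every
$x$ there are infinitely many $j$ with $S_{N_j}\ge\sqrt{t_j}\,\psi(t_j)$. Since
$t_j=A_{N_j}$, this is \eqref{eq:test}.
\end{proof}

\subsection{Proof of the corollary}

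\begin{proof}[Proof of Corollary \ref{cor:gap}]
Here $a_k=1$ and $A_N=N/2$. If $c_k\to\infty$ in (i), then
$1/\delta_N=o(\sqrt{N/\ln\ln N})$, and Theorem \ref{th:main}(i) gives the LIL.
Otherwise the monotone sequence $(c_k)$ is bounded by some $c$, and Theorem
\ref{th:optimal}(i) gives a counterexample.

If $\inf_kc_k>0$ in (ii), then $1/\delta_N=O(\sqrt N/(\ln\ln N)^{3/2})$, and
Theorem \ref{th:main}(ii) gives the integral test. Otherwise $c_k\to0$, and
Theorem \ref{th:optimal}(ii) gives a counterexample.
\end{proof}

\section*{Discussion}

We determined the gap conditions for the LIL and for the integral test, with
arbitrary coefficients, phases and real frequencies. The gaps enter the
argument only through Lemma \ref{lem:count}, and no Diophantine equations are
counted outside the examples. Brownian and martingale methods are well
established for laws of the iterated logarithm in analysis \cite{BM}. The
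additional ingredient here is the hedge $H$, which brings the error in the
exponential inequality down to the order $|\lambda|^3\mu A$. By Lemma
\ref{lem:skew}, this order cannot be improved.

For $1/2<\alpha<3/2$ in \eqref{eq:berkes}, the LIL holds but the classical test
may fail. Feller's work \cite{Feller} on independent variables suggests a
corrected test in this range, involving higher cumulants of the sum. We have
not proved one. The examples show that the error $K_0\theta$ in Theorem
\ref{th:main}(i) has the right order in $\theta$, but we do not know the best
constant.

\end{document}
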